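\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The size of tight $p$-fusion frames]{The size of tight $p$-fusion frames, Hurwitz--Radon numbers and related isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of $k$-dimensional subspaces in a tight $p$-fusion frame of $\R^d$ has exact order $p^{d-k}$, $p\to\infty$, whenever $k$ does not exceed the Hurwitz--Radon number of $d-k$. For each $k$ this covers an arithmetic progression of dimensions. The same order governs the isometric embeddings $l_2^d\to l_{2p}^n(l_2^k)$. The condition on $k$ is necessary if the frames of all orders are taken from one compact smooth family with $d-k$ parameters.
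\end{abstract}

\maketitle

\section{Introduction}

Bachoc and Ehler \cite{BE} call a system of $k$-dimensional subspaces $V_1,\dots,V_n$ of $\R^d$ with weights $w_j>0$, $\sum w_j=1$, a \emph{tight $p$-fusion frame} if
\begin{equation}\label{eq:frame}
 \sum_{j=1}^n w_j|\pi_{V_j}x|^{2p}=A|x|^{2p}\qquad(x\in\R^d)
\end{equation}
for a constant $A$. Here $\pi_V$ is the orthogonal projection onto $V$, and $p$ is a positive integer. For $k=1$ these are the projective cubature formulas. For larger $k$ they allow one to assemble spherical designs from designs of lower dimension, see Misawa \cite{Misawa}.

We denote by $N(d,k,p)$ the least $n$ in \eqref{eq:frame}. We also consider the least $n$ for which there are linear maps $T_j\colon\R^d\to\R^k$ with
\begin{equation}\label{eq:embed}
 \sum_{j=1}^n|T_jx|^{2p}=|x|^{2p}\qquad(x\in\R^d),
\end{equation}
and denote it by $E(d,k,p)$. Identity \eqref{eq:embed} describes an isometric embedding $l_2^d\to l_{2p}^n(l_2^k)$. Clearly $E\le N$.

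Tight $p$-fusion frames exist for all parameters \cite{BE}. Averaging over the Grassmannian and applying Carath\'eodory's theorem for cones, one gets
\begin{equation}\label{eq:car}
 N(d,k,p)\le\binom{2p+d-1}{d-1}=O(p^{d-1}).
\end{equation}
This is just the number of scalar equations in \eqref{eq:frame}. For $k=1$ its order is correct, by the bound of Delsarte, Goethals and Seidel \cite{DGS}. Smaller frames come from the Hopf fibrations: from complex projective designs for $k=2$ and even $d$, and from quaternionic ones for $k=4$ and $4\mid d$, see \cite{BE}. For the lifting of designs along Hopf maps, including the pair $(d,k)=(16,8)$, see also \cite{Okuda,Lindblad}. As far as we know, the order of $N(d,k,p)$ in $p$ has not been found for any other pair with $k\le d/2$.

Here we find this order for every $k$ and infinitely many $d$. Throughout, $1\le k<d$ and
\[
 m=d-k.
\]
If $m$ is an odd multiple of $2^{4a+b}$, $0\le b\le3$, its \emph{Hurwitz--Radon number} is $\rho(m)=8a+2^b$. We prove that
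\begin{equation}\label{eq:order}
 N(d,k,p)\asymp E(d,k,p)\asymp p^{d-k}\qquad\text{if }k\le\rho(d-k).
\end{equation}
For example, three-dimensional subspaces of $\R^7$ require the order $p^4$, while \eqref{eq:car} gives $p^6$. No fibration of the sphere by great spheres is needed.

The lower bound for $N$ holds for all $d$ and $k$. It uses the test functions of Yudin \cite{Yudin}, in the form that Lyubich \cite{Lyubich} gave them for Jacobi weights. The upper bound is explicit. Its subspaces are graphs of Hurwitz--Radon matrices. Such subspaces occur in the skew fibrations of Ovsienko and Tabachnikov \cite{OT}, and related ones occur in the equi-isoclinic fusion frames of \cite{FGI}.

We do not determine the order when $\rho(m)<k\le m$. For these pairs we prove that no fixed compact smooth family with $m$ parameters contains frames of all orders.

\section{Basic theory}

Let $S=S^{d-1}$, and let $\sigma_r$ be the uniform probability measure on $S^{r-1}$; we write $\sigma=\sigma_d$. By rotation invariance,
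\begin{equation}\label{eq:hilbert}
 \int_{S^{r-1}}(x,y)^{2p}\,d\sigma_r(y)=c_{r,p}|x|^{2p},\qquad c_{r,p}>0.
\end{equation}
For a $k$-dimensional subspace $V$ put
\[
 t_V(x)=2|\pi_Vx|^2-1\qquad(x\in S).
\]
The distribution of $t_V$ under $\sigma$ is the probability measure
\begin{equation}\label{eq:omega}
 d\omega(t)=\mathrm{const}\cdot(1-t)^\alpha(1+t)^\beta\,dt,\qquad
 \alpha=\frac m2-1,\quad\beta=\frac k2-1.
\end{equation}
More precisely, $\sigma$ is the image of $\omega\times\sigma_k\times\sigma_m$ under the map
\begin{equation}\label{eq:polar}
 (t,x,y)\mapsto(x\cos\theta,\ y\sin\theta),\qquad t=\cos2\theta,\quad0\le\theta\le\pi/2.
\end{equation}
Let $P_i=P_i^{(\alpha,\beta)}$ be the Jacobi polynomials, and set $Y_i^V=P_i\circ t_V$.

\begin{lemma}\label{lem:orth}
If $i\ne l$, then $Y_i^V$ and $Y_l^W$ are orthogonal in $L_2(\sigma)$ for all $V,W$.
\end{lemma}

\begin{proof}
Let $l<i$. The function $Y_i^V$ is invariant under $O(V)\times O(V^\perp)$, so we may replace $Y_l^W$ by its average over this group. That average is a polynomial of degree at most $l$ in $|\pi_Vx|^2$ and $|\pi_{V^\perp}x|^2$. On $S$ it is a polynomial of degree at most $l$ in $t_V$, and $P_i$ is orthogonal to such polynomials.
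\end{proof}

The next criterion is a form of the one in \cite{BE}.

\begin{lemma}\label{lem:crit}
Identity \eqref{eq:frame} holds if and only if
\begin{equation}\label{eq:crit}
 \sum_{j=1}^nw_jY_i^{V_j}=0,\qquad1\le i\le p.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta|\pi_Vx|^{2i}=2i(2i+k-2)|\pi_Vx|^{2i-2}$, and similarly for $|x|^{2i}$. Repeated application of $\Delta$ to \eqref{eq:frame} shows that $\sum w_j|\pi_{V_j}x|^{2i}$ is constant on $S$ for every $i\le p$. Hence the sums in \eqref{eq:crit} are constant. Their integrals are zero, so they vanish. For the converse, expand $(1+t)^p$ in $P_0,\dots,P_p$.
\end{proof}

In particular, a tight $p$-fusion frame is tight for all smaller $p$. Since $t_{V^\perp}=-t_V$, we also recover the duality of \cite{BE}:
\begin{equation}\label{eq:dual}
 N(d,k,p)=N(d,d-k,p).
\end{equation}

For a real $f\in L_2(\omega)$ we write $f=\sum_{i\ge0}f_iP_i$, so that $f_0=\int f\,d\omega$.

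\begin{prop}\label{prop:lp}
Let $g,h\in L_2(\omega)$ be nonnegative and nonzero, and let $g_ih_i\le0$ for all $i>p$. Then every tight $p$-fusion frame satisfies
\[
 n\ge\frac1{g_0h_0}\int gh\,d\omega .
\]
\end{prop}

\begin{proof}
Put $G=\sum w_j\,g\circ t_{V_j}$, $H=\sum w_j\,h\circ t_{V_j}$ and $Z_i=\sum w_jY_i^{V_j}$. Composition with $t_V$ is an isometry from $L_2(\omega)$ into $L_2(\sigma)$. Therefore $G=\sum g_iZ_i$ and $H=\sum h_iZ_i$ in $L_2(\sigma)$. The $Z_i$ are orthogonal by Lemma \ref{lem:orth}. Also $Z_0=1$, and $Z_1=\dots=Z_p=0$ by Lemma \ref{lem:crit}. Thus
\[
 \int GH\,d\sigma=g_0h_0+\sum_{i>p}g_ih_i\|Z_i\|^2\le g_0h_0 .
\]
On the other hand, all $n^2$ terms of the product $GH$ are nonnegative. The diagonal terms alone give
\[
 \int GH\,d\sigma\ge\sum_jw_j^2\int gh\,d\omega\ge\frac1n\int gh\,d\omega.\qedhere
\]
\end{proof}

Criterion \eqref{eq:crit} is not available for a general embedding. There we use the classical argument with a square, cf.\ \cite{DGS}. Below, $(a)_s=a(a+1)\cdots(a+s-1)$.

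\begin{prop}\label{prop:emb}
With $s=[p/2]$,
\[
 E(d,k,p)\ge\frac{(d/2)_s\,(m/2+1)_s}{(k/2)_s\,s!}.
\]
\end{prop}

\begin{proof}
Assume \eqref{eq:embed}. Let $\mu_j$ be the image of the measure
\[
 (c_{d,p}/c_{k,p})\,|T_j^*u|^{2p}\,d\sigma_k(u)
\]
under $u\mapsto T_j^*u/|T_j^*u|$. It is carried by $S\cap V_j$, where $V_j$ is any $k$-dimensional subspace containing the range of $T_j^*$. Put $\mu=\sum\mu_j$. By \eqref{eq:hilbert} and \eqref{eq:embed}, the measures $\mu$ and $\sigma$ give the same integral to every function $(x,\cdot)^{2p}$. These functions span the forms of degree $2p$. Hence $\mu$ and $\sigma$ agree on all even polynomials of degree at most $2p$, and in particular $\mu(S)=1$.

Let $Q$ be a real polynomial of degree at most $s$. Then $Q(t_{V_j})^2$ is even, of degree at most $4s\le2p$, and $t_{V_j}=1$ on $S\cap V_j$. Therefore
\[
 \mu_j(S)\,Q(1)^2\le\int Q(t_{V_j})^2\,d\mu=\int Q^2\,d\omega.
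\]
Summation over $j$ gives $n\ge Q(1)^2/\int Q^2\,d\omega$. The maximum of this quotient over $Q$ is $\sum_{i\le s}P_i(1)^2/\int P_i^2\,d\omega$. By \cite[formula (4.5.3)]{Szego} this sum equals
\[
 \frac{(\alpha+\beta+2)_s(\alpha+2)_s}{(\beta+1)_s\,s!}.
\]
It remains to insert \eqref{eq:omega}.
\end{proof}

\section{A pair of functions $g,h$}

Let $r=p+1$, and let $\xi$ be the largest zero of $P_r'$. Equivalently, $\xi$ is the largest zero of $P_p^{(m/2,\,k/2)}$, see \cite[formula (4.21.7)]{Szego}. Following \cite{Yudin,Lyubich}, we take
\begin{equation}\label{eq:gh}
 h=\mathbf 1_{[\xi,1]},\qquad g=\bigl(P_r-P_r(\xi)\bigr)h.
\end{equation}
The following lemma is proved in \cite{Lyubich} for the parameters of the projective spaces. We check it for all the parameters \eqref{eq:omega}.

\begin{lemma}\label{lem:sign}
The functions \eqref{eq:gh} satisfy the assumptions of Proposition \ref{prop:lp}.
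\end{lemma}

\begin{proof}
The polynomial $P_r$ has simple zeros in $(-1,1)$ and a positive leading coefficient. The point $\xi$ lies between its two largest zeros. Hence $P_r(\xi)<0$, and $P_r$ increases on $[\xi,1]$. Thus $g\ge0$ and $g\ne0$.

The Jacobi operator
\[
 Lf=(1-t)^{-\alpha}(1+t)^{-\beta}\bigl((1-t)^{\alpha+1}(1+t)^{\beta+1}f'\bigr)'
\]
satisfies $LP_i=-\lambda_iP_i$, where $\lambda_i=i(i+d/2-1)$ is strictly increasing in $i$. On $(\xi,1)$ we have
\[
 Lg=-\lambda_r\bigl(g+P_r(\xi)h\bigr).
\]
We multiply this by $P_i$ and integrate twice by parts over $(\xi,1)$ with respect to $\omega$. There are no boundary terms, because $g(\xi)=g'(\xi)=0$ and $\alpha+1>0$. The result is
\[
 (\lambda_i-\lambda_r)\,g_i=\lambda_rP_r(\xi)\,h_i.
\]
For $i=r$ this gives $h_r=0$. For $i>r$ it gives $g_ih_i\le0$.
\end{proof}

\section{A family of subspaces $V(\theta,u)$}

In this section $k\le\rho(m)$. By the Hurwitz--Radon theorem \cite{Hurwitz,Radon} there is a bilinear map $\R^m\times\R^k\to\R^m$, written $(u,x)\mapsto u\cdot x$, such that
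\begin{equation}\label{eq:hr}
 |u\cdot x|=|u|\,|x|.
\end{equation}
For $\theta\in\R$ and $u\in S^{m-1}$ define
\[
 J_{\theta,u}\colon\R^k\to\R^k\oplus\R^m,\qquad
 J_{\theta,u}\,x=\bigl(x\cos\theta,\ (u\cdot x)\sin\theta\bigr).
\]
By \eqref{eq:hr} this is a linear isometry. We denote its range by $V(\theta,u)$.

We now choose finitely many values of $\theta$ and $u$. Let $t_a=\cos2\theta_a$, $0<\theta_a<\pi/2$, be the $[p/2]+1$ nodes of the Gauss quadrature for $\omega$, and let $\gamma_a>0$ be its weights. It is exact up to degree $2[p/2]+1\ge p$. Let $u_b$ and $\delta_b>0$ be the nodes and weights of a cubature formula for $\sigma_m$ that is exact for all polynomials of degree at most $2p$.

\begin{prop}\label{prop:con}
The subspaces $V(\theta_a,u_b)$ with the weights $\gamma_a\delta_b$ form a tight $p$-fusion frame.
\end{prop}

\begin{proof}
Let $z=(z',z'')\in\R^k\oplus\R^m$. Since $|\pi_{V(\theta,u)}z|=|J_{\theta,u}^*z|$, formula \eqref{eq:hilbert} gives
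\[
 c_{k,p}\,|\pi_{V(\theta,u)}z|^{2p}
 =\int\bigl((z',x)\cos\theta+(z'',u\cdot x)\sin\theta\bigr)^{2p}\,d\sigma_k(x).
\]
Fix $x\in S^{k-1}$. The integrand is a polynomial of degree at most $2p$ in $u$, so its weighted sum over the $u_b$ equals its integral over $u$. By \eqref{eq:hr} the map $u\mapsto y=u\cdot x$ is an orthogonal transformation of $\R^m$, and it preserves $\sigma_m$. Therefore
\begin{multline*}
 c_{k,p}\sum_b\delta_b\,|\pi_{V(\theta,u_b)}z|^{2p}\\
 =\iint\bigl((z',x)\cos\theta+(z'',y)\sin\theta\bigr)^{2p}\,d\sigma_m(y)\,d\sigma_k(x).
\end{multline*}
The odd powers of $(z'',y)$ integrate to zero. Hence the right side is a form of degree $p$ in $\cos^2\theta$ and $\sin^2\theta$, that is, a polynomial of degree at most $p$ in $t=\cos2\theta$. The Gauss quadrature integrates it exactly. By \eqref{eq:polar} we obtain
\[
 c_{k,p}\sum_{a,b}\gamma_a\delta_b\,|\pi_{V(\theta_a,u_b)}z|^{2p}
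 =\int_S(z,v)^{2p}\,d\sigma(v)=c_{d,p}|z|^{2p}.\qedhere
\]
\end{proof}

Let $M(m,2p)$ be the least possible number of the nodes $u_b$. By Carath\'eodory's theorem it does not exceed the dimension of the space of polynomials of degree at most $2p$ on $S^{m-1}$:
\begin{equation}\label{eq:M}
 M(m,2p)\le\binom{2p+m-1}{m-1}+\binom{2p+m-2}{m-1}.
\end{equation}

\begin{remark}
For $m\ge2$ one can use the spherical product formula with $(2p+1)(p+1)^{m-2}$ nodes \cite{Stroud}. The frame then has $(1+o(1))p^m$ members. All of them are expressed through the Hurwitz--Radon matrices, the roots of unity and the zeros of Jacobi polynomials. The weights are unequal in general.
\end{remark}

\section{Main Theorem}

We collect the results of the last three sections.

\begin{theorem}\label{thm:main}
Let $1\le k<d$, $m=d-k$ and $s=[p/2]$. Let $\varepsilon=(1-\xi)/2$, where $\xi$ is the largest zero of $P_p^{(m/2,\,k/2)}$. Then
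\begin{equation}\label{eq:lowN}
 N(d,k,p)\ge\frac{\Gamma(m/2)\,\Gamma(k/2)}{\Gamma(d/2)}
 \left(\int_0^\varepsilon v^{m/2-1}(1-v)^{k/2-1}\,dv\right)^{-1}
\end{equation}
and
\begin{equation}\label{eq:lowE}
 E(d,k,p)\ge\frac{(d/2)_s\,(m/2+1)_s}{(k/2)_s\,s!}.
\end{equation}
If $k\le\rho(m)$, then also
\begin{equation}\label{eq:up}
 E(d,k,p)\le N(d,k,p)\le(s+1)\,M(m,2p),
\end{equation}
and both $E(d,k,p)$ and $N(d,k,p)$ have exact order $p^{d-k}$ as $p\to\infty$.
\end{theorem}

\begin{proof}
The functions \eqref{eq:gh} satisfy $gh=g$. Hence Proposition \ref{prop:lp} and Lemma \ref{lem:sign} give
\[
 n\ge1/h_0=1/\omega([\xi,1]).
\]
The substitution $t=1-2v$ turns this into \eqref{eq:lowN}. Inequalities \eqref{eq:lowE} and \eqref{eq:up} are Propositions \ref{prop:emb} and \ref{prop:con}. Finally, the right side of \eqref{eq:lowE} is asymptotic to
\begin{equation}\label{eq:asE}
 \frac{\Gamma(k/2)}{\Gamma(d/2)\,\Gamma(m/2+1)}\left(\frac p2\right)^m,
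\end{equation}
and the right side of \eqref{eq:up} is $O(p^m)$ by \eqref{eq:M}.
\end{proof}

Duality \eqref{eq:dual} puts the statement about frames in a symmetric form.

\begin{cor}
Let $k_1=\min(k,d-k)$ and $k_2=\max(k,d-k)$. Then $N(d,k,p)\ge c\,p^{k_2}$ with $c=c(d,k)>0$. This order is exact if $k_1\le\rho(k_2)$.
\end{cor}

\begin{remark}
The condition $k\le\rho(d-k)$ means that $d\equiv k\pmod{q_k}$, where $q_k$ is the least power of $2$ with $\rho(q_k)\ge k$. The first values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
$k$&1&2&3&4&5&6&7&8&9&10\\\hline
$q_k$&1&2&4&4&8&8&8&8&16&32\\\hline
least $d$&2&4&7&8&13&14&15&16&25&42\\\hline
\end{tabular}
\end{center}
The Hopf fibrations account for $k=1,2,4$ and for the single pair $(d,k)=(16,8)$.
\end{remark}

\begin{remark}
If $k\in\{1,2,4\}$ and $k\mid d$, then \eqref{eq:lowN} coincides with the bound of \cite{Lyubich} for projective cubature formulas of index $2p$. Thus that bound remains valid when the complex or quaternionic lines are replaced by arbitrary real subspaces of the same dimension.
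\end{remark}

\section{Asymptotic analysis}

Let $j=j_{m/2,1}$ be the first positive zero of the Bessel function $J_{m/2}$. By \cite[Theorem 8.1.2]{Szego} we have $\arccos\xi\sim j/p$, so $\varepsilon\sim j^2/(4p^2)$. Therefore \eqref{eq:lowN} implies, for all $d$ and $k$,
\begin{equation}\label{eq:liminf}
 \liminf_{p\to\infty}p^{-m}N(d,k,p)\ge C_-:=
 \frac{\Gamma(m/2+1)\,\Gamma(k/2)}{\Gamma(d/2)}\left(\frac2j\right)^m.
\end{equation}
If $k\le\rho(m)$, then \eqref{eq:up} and \eqref{eq:M} imply
\begin{equation}\label{eq:limsup}
 \limsup_{p\to\infty}p^{-m}N(d,k,p)\le C_+:=\frac{2^{m-1}}{(m-1)!}.
\end{equation}
Let $C_0$ be the coefficient of $p^m$ in \eqref{eq:asE}.

\begin{prop}
As $m\to\infty$, uniformly for $k\le\rho(m)$,
\[
 C_+/C_-=(e/2)^{m+o(m)},\qquad C_-/C_0=(4/e)^{m+o(m)}.
\]
\end{prop}

\begin{proof}
We have
\[
 \frac{C_+}{C_-}=\frac{j^m}{2\,(m-1)!}\cdot\frac{\Gamma(d/2)}{\Gamma(m/2+1)\,\Gamma(k/2)},
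 \qquad
 \frac{C_-}{C_0}=\Gamma(m/2+1)^2\left(\frac4j\right)^m.
\]
Since $k=O(\log m)$, the quotient of gamma functions in the first formula is $e^{o(m)}$. Now use $j\sim m/2$, see \cite[Section 15.83]{Watson}, and Stirling's formula.
\end{proof}

These are the rates found in \cite{Lyubich} for the projective spaces. Thus, on the exponential scale, the constant in \eqref{eq:order} is located as precisely as it is there.

\section{The case $k>\rho(m)$}

All the frames of Section 4 lie in one family with $m$ parameters, namely $V(\theta,u)$, $(\theta,u)\in S^1\times S^{m-1}$. This family does not depend on $p$. We show that such a family exists only under the Hurwitz--Radon condition.

We need the following consequence of Adams' theorem on vector fields on spheres \cite{Adams,ALP}: \emph{if $k>\rho(m)$, then every bilinear map $\R^m\times\R^k\to\R^m$ vanishes at some pair of nonzero vectors.} The same obstruction is applied to skew fibrations in \cite{OT}. Our subspaces are allowed to intersect, so we reach it by a volume estimate.

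\begin{theorem}\label{thm:conv}
The following are equivalent.
\begin{enumerate}
\item $k\le\rho(m)$.
\item There is a $C^1$ map $\Phi$ from a compact $m$-dimensional $C^1$ manifold $X$ to the Grassmannian of $k$-dimensional subspaces of $\R^d$ such that $\Phi(X)$ contains a tight $p$-fusion frame for every $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:con} shows that (1) implies (2). Assume (2). We choose a preimage in $X$ for each subspace of the $p$-th frame and place the corresponding weight there. This gives probability measures on $X$. Let $\nu$ be a weak limit of a subsequence as $p\to\infty$. By Lemma \ref{lem:crit}, for each $i$ the integral $\int|\pi_{\Phi(a)}z|^{2i}\,d\nu(a)$ depends only on $|z|$.

Let $\sigma_V$ be the uniform probability measure on $S\cap V$. By \eqref{eq:hilbert} the even probability measure $\int\sigma_{\Phi(a)}\,d\nu(a)$ has rotation invariant moments of all orders. Hence it equals $\sigma$. Integration in polar coordinates now gives, for every Borel set $B\subset\R^d$,
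\begin{equation}\label{eq:vol}
 \int_X\operatorname{vol}_k\bigl(B\cap\Phi(a)\bigr)\,d\nu(a)=c\int_B|z|^{-m}\,dz,
\end{equation}
where $c$ depends only on $d$ and $k$.

Suppose that $k>\rho(m)$. Fix $a\in X$ and local coordinates $v\in\R^m$ centered at $a$, and put $V=\Phi(a)$. For small $v$ the subspace $\Phi(v)$ is the graph of a linear map $F(v)\colon V\to V^\perp$. We have
\[
 F(v)=D(v)+o(|v|)
\]
with $D$ linear in $v$. Apply Adams' theorem to the bilinear map $(v,x)\mapsto D(v)x$. It gives a unit vector $x_0\in V$ for which $v\mapsto D(v)x_0$ is not injective. Since $\dim V^\perp=m$, this map is not surjective either. Thus there is a unit vector $y_0\in V^\perp$ with
\[
 (D(v)x_0,y_0)=0\qquad\text{for all }v.
\]

Let $0<\eta\le1/2$. There is a constant $C$, independent of $\eta$, such that for all sufficiently small $r>0$
\[
 |F(v)x|\le Cr,\qquad|(F(v)x,y_0)|\le C\eta r
 \qquad(|v|\le r,\ \ |x-x_0|\le\eta).
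\]
Consider the set
\[
 B=\{x+y:\ x\in V,\ y\in V^\perp,\ |x-x_0|\le\eta,\ |y|\le Cr,\ |(y,y_0)|\le C\eta r\}.
\]
Its volume is $O(\eta^{k+1}r^m)$, and $|z|\ge1/2$ on it. For $|v|\le r$ the set $B\cap\Phi(v)$ contains the graph of $F(v)$ over the ball $|x-x_0|\le\eta$. Its $k$-dimensional volume is therefore at least a constant times $\eta^k$. By \eqref{eq:vol},
\[
 \nu\{|v|\le r\}\le C'\eta\,r^m
\]
for all sufficiently small $r$, with $C'$ independent of $\eta$. Since $\eta$ is arbitrary, the ball of radius $r$ about $a$ has measure $o(r^m)$. This holds at every point of every chart.

It follows that $\nu=0$. Indeed, take a closed cube $K$ in a chart and a number $\tau>0$. Let $K_l$ be the set of points of $K$ about which every ball of radius $r\le1/l$ has measure at most $\tau r^m$. The sets $K_l$ increase to $K$. For small $r$, the set $K_l$ is covered by $O(r^{-m})$ balls of radius $r$ centered in $K_l$, with a constant depending only on $K$. Hence $\nu(K)=O(\tau)$, and so $\nu(K)=0$. This contradicts $\nu(X)=1$.
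\end{proof}

Theorem \ref{thm:conv} does not exclude frames of size $O(p^m)$ that lie in no fixed family. So the order of $N(d,k,p)$ remains open for $\rho(m)<k\le m$. The first such pair is $(d,k)=(5,2)$, where \eqref{eq:liminf} and \eqref{eq:car} give
\[
 c\,p^3\le N(5,2,p)\le C\,p^4 .
\]
Theorem \ref{thm:conv} suggests that $p^{-m}N(d,k,p)\to\infty$ for all these pairs.

\end{document}
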